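\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\VMT}{{\rm VMT}}
\newcommand{\Law}{{\rm Law}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ri}{ri}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title[Vectorial martingale transport, one coordinate at a time]
{Dual attainment for vectorial martingale transport, one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vectorial martingale optimal transport asks for the extreme prices of an option on $d$ assets when only the law of each asset at each of two dates is known. Lim proved that, for irreducible marginals, the dual problem has a pointwise optimizer, and deduced that optimal martingales for distance costs have extremal conditional laws. We give short proofs of both theorems in their original generality.

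The proof of dual attainment rests on the fact that the convex envelope of a sum of functions of separate variables is again such a sum. This replaces a compactness theorem for convex functions of $d$ variables by one inequality on the line. A single use of Koml\'os' theorem and a choice of cluster point then produce the optimizer.
\end{abstract}

\maketitle

\section{Introduction}

Martingale optimal transport describes the prices of an option that are compatible with observed call prices and with the absence of arbitrage. With several assets, calls reveal the law of each asset at each maturity, but not the dependence between assets. This is the setting of the \emph{vectorial martingale optimal transport} ({\sf VMOT}) problem of Lim \cite{Lim}, whose two main theorems we reprove here.

Let $X=(X_1,\dots,X_d)$ and $Y=(Y_1,\dots,Y_d)$ be the prices at two dates, and let $[d]=\{1,\dots,d\}$. We are given probability measures $\mu_i,\nu_i$ on $\R$ with finite first moments. They are in convex order, which means that $\mu_i(\chi)\le\nu_i(\chi)$ for all convex $\chi$, where $\mu(\chi):=\int\chi\,d\mu$. By Strassen's theorem \cite{St}, the set
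\[
\VMT(\vec\mu,\vec\nu):=\{\Law(X,Y)\ |\ \E[Y|X]=X,\ X_i\sim\mu_i,\ Y_i\sim\nu_i\ \ \forall i\in[d]\}
\]
is nonempty. For a cost $c:\R^{2d}\to\R$, the {\sf VMOT} problem is
\begin{equation}\label{primal}
P(c):=\inf_{\pi\in\VMT(\vec\mu,\vec\nu)}\E_\pi[c(X,Y)].
\end{equation}
Maximization corresponds to the cost $-c$. The first theorem concerns the shape of the optimizers.

\begin{theorem}[Lim \cite{Lim}]\label{main1}
Let every $\mu_i$ be absolutely continuous, and let $\pi$ maximize $\E_\pi|X-Y|$ over $\VMT(\vec\mu,\vec\nu)$. Then, almost surely, the law of $Y$ given $X$ is carried by the extreme points of a convex set that depends on $X$.
\end{theorem}

It is a consequence of the second and central theorem, which concerns the dual problem. Write $\phi^\oplus(x):=\sum_i\phi_i(x_i)$. Functions $\phi_i,\psi_i$ on $\R$ and $h:\R^d\to\R^d$ form a \emph{subhedge} of $c$ if
\begin{equation}\label{ineq}
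\phi^\oplus(x)+\psi^\oplus(y)+h(x)\cdot(y-x)\le c(x,y)\qquad\forall (x,y)\in\R^{2d}.
\end{equation}
The left side is the payoff of European options on the single assets, together with a position $h(X)$ held between the two dates. Suppose that
\begin{equation}\label{cost}
\begin{gathered}
c\text{ is lower semicontinuous, and }|c(x,y)|\le v^\oplus(x)+w^\oplus(y)\\
\text{for some continuous }v_i\in L^1(\mu_i),\ w_i\in L^1(\nu_i).
\end{gathered}
\end{equation}
Let $\Psi$ be the set of subhedges with $\phi_i\in L^1(\mu_i)$ and $\psi_i\in L^1(\nu_i)$ real-valued and continuous, and $h$ bounded and continuous. There is no duality gap:
\begin{equation}\label{duality}
P(c)=\sup_{(\phi,\psi,h)\in\Psi}\ \sum_{i=1}^d\big(\mu_i(\phi_i)+\nu_i(\psi_i)\big).
\end{equation}
For continuous $c$ this is a case of \cite[Theorem 2.1]{Z}. In general, $c$ is an increasing limit of continuous costs $c_k$ with the same bound, and $P(c_k)\uparrow P(c)$ because $\VMT(\vec\mu,\vec\nu)$ is weakly compact.

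The supremum in \eqref{duality} need not be attained, even if $d=1$ and continuity is dropped \cite{BHP,BNT}. One has to give up integrability and impose a condition on the marginals. For $\mu,\nu$ in convex order, let $u_\mu(t):=\int|z-t|\,d\mu(z)$ and $r:=\frac12(u_\nu-u_\mu)$. Since the means agree,
\begin{equation}\label{r}
r(t)=\int(z-t)^+\,d(\nu-\mu)(z)=\int(t-z)^+\,d(\nu-\mu)(z)\ge0.
\end{equation}
The pair is \emph{irreducible} if the open set $I:=\{r>0\}$ is an interval and $\mu(I)=1$. We write $I_i$ for the interval of $(\mu_i,\nu_i)$. By \eqref{r},
\begin{equation}\label{sides}
\nu_i((-\infty,t))>0\quad\text{and}\quad\nu_i((t,\infty))>0\qquad\forall t\in I_i.
\end{equation}

\begin{theorem}[Lim \cite{Lim}]\label{main2}
Let every pair $(\mu_i,\nu_i)$ be irreducible, and let $c$ satisfy \eqref{cost}. Then there are Borel functions $\phi_i,\psi_i:\R\to\R\cup\{-\infty\}$ and $h:\R^d\to\R^d$ that satisfy \eqref{ineq} and, for every minimizer $\pi$ of \eqref{primal},
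\begin{equation}\label{eq}
\phi^\oplus(x)+\psi^\oplus(y)+h(x)\cdot(y-x)=c(x,y)\qquad\pi\text{-a.s.}
\end{equation}
The functions $\phi_i$ and $\psi_i$ are finite $\mu_i$-a.e.\ and $\nu_i$-a.e., respectively.
\end{theorem}

On the line, dual attainment goes back to Beiglb\"ock--Juillet \cite{BJ} and Beiglb\"ock--Nutz--Touzi \cite{BNT}. The proof in \cite{Lim} carries the method of \cite{BNT} to $\R^d$. To each term of a maximizing sequence it attaches a convex function of $d$ variables, and it proves a compactness theorem for these functions by Brownian stopping and chains of rectangles. The individual potentials are then recovered through local $L^1$ bounds and a diagonal argument. Finally $h$ is built from a convex envelope, and \eqref{eq} comes from a Fatou argument involving the limit of the convex functions. The multi-period extensions \cite{Lim2,CLS}, which we do not treat, follow the same plan, and \cite{CDLS} builds on them.

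Two changes make all of this unnecessary. Write $f=\phi$ and $g=-\psi$. First, the convex function that \cite{Lim} places between $f^\oplus$ and $g^\oplus$ is a supremum of affine functions supplied by the hedge, and it mixes the coordinates. We take instead the \emph{largest} convex function below $g^\oplus$, which is a sum of functions of one variable. All estimates then take place on the line. Second, we follow the hedging error pointwise. Along a fast maximizing sequence it tends to zero almost surely under every minimizer. Any cluster point of the trading strategies therefore gives \eqref{ineq} and \eqref{eq} at once, and no limit of convex functions is needed. Apart from textbook facts, the proof uses only \eqref{duality} and Koml\'os' theorem.

\medskip
\noindent{\bf Further background.}
Several ingredients are borrowed. The scheme of bounding an intermediate convex function through $u_\nu-u_\mu$ and then applying Koml\'os' theorem is due to \cite{BNT}, and Proposition \ref{est} is a quantitative form of their bound. Convex envelopes appear in the dual problem already in \cite{BHP}. Almost sure convergence of the error along a maximizing sequence is a standard route to cyclical monotonicity; see for instance \cite[Section 3]{Z}. Measurable cluster points of trading strategies are familiar from arbitrage theory \cite{KS}.

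Extremality of conditional laws was established by Ghoussoub--Kim--Lim \cite{GKL} in the setting of prescribed $d$-dimensional marginals. Our proof of Theorem \ref{main1} is a shortened form of the arguments in \cite{GKL,Lim}. It keeps their transform $\alpha$ and their alignment of points on a ray, but it does not differentiate the trading strategy. The treatment of the common mass is the shortcut argument of \cite{BJ,Lim3}.

\medskip
Section \ref{s2} deduces a sharper form of Theorem \ref{main1} from Theorem \ref{main2}. Section \ref{s3} proves Theorem \ref{main2}, using an inequality on the line that is verified in the appendix. Section \ref{s3} and the appendix do not depend on Section \ref{s2} and can be read first.

\section{Extremality of the conditional laws -- Theorem \ref{main1}}\label{s2}

For a measure $\pi$ on $\R^d\times\R^d$, let $\pi^1,\pi^2$ be its two marginals and $(\pi_x)_x$ its disintegration with respect to $\pi^1$. Let $\pi^1\wedge\pi^2$ be the largest measure below both marginals, and let $D(x):=(x,x)$. We write $\ri$ for relative interior and $\Ext$ for the set of extreme points. Call a probability measure $\xi$ \emph{extremal} if $\supp\xi=\Ext(\conv(\supp\xi))$; the inclusion $\supseteq$ always holds. The following is \cite[Theorem 2.1]{Lim}, and it contains Theorem \ref{main1}.

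\begin{theorem}\label{extreme}
Let every $\mu_i$ be absolutely continuous. Let $\|\cdot\|$ be a strictly convex norm that is differentiable off the origin, and let $\pi$ be a minimizer of \eqref{primal}.
\begin{enumerate}
\item If $c(x,y)=-\|x-y\|$, then $\pi_x$ is extremal for $\pi^1$-a.e.\ $x$.
\item If $c(x,y)=\|x-y\|$, then $\tilde\pi:=\pi-D_\#(\pi^1\wedge\pi^2)$ is a nonnegative measure, and $\tilde\pi_x$ is extremal for $\tilde\pi^1$-a.e.\ $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $T_x:=\supp\pi_x$, $T_x^\circ:=T_x\setminus\{x\}$ and $C_x:=\conv T_x$. If $T_x^\circ\ne\emptyset$, then
\begin{equation}\label{ri}
x\in\ri(\conv T_x^\circ),\qquad\text{and hence }C_x=\conv T_x^\circ.
\end{equation}
Otherwise some linear function of $y-x$ would be nonnegative on $T_x$ and positive somewhere on it, although $\pi_x$ has barycenter $x$. Steps 1--3 show that for $\pi^1$-a.e.\ $x$ with $T_x^\circ\neq\emptyset$,
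\begin{equation}\label{goal}
T_x^\circ\subseteq\Ext C_x,\qquad\text{and }x\notin T_x\text{ if }c(x,y)=-\|x-y\|.
\end{equation}
This gives (1), and Step 4 derives (2).

\step1 We reduce \eqref{goal} to irreducible marginals. Let
\[
U_i(x):=\Big\{t\in\R\ \Big|\ \int|y_i-t|\,d\pi_x(y)>|x_i-t|\Big\}.
\]
This set is empty if $y_i=x_i$ holds $\pi_x$-a.s., and otherwise it is an open interval containing $x_i$. The points with $T_x^\circ\ne\emptyset$ are thus covered by the countably many Borel sets
\[
E=\{x\ |\ q_i\in U_i(x)\text{ for }i\in S,\ \ U_i(x)=\emptyset\text{ for }i\notin S\},
\]
where $\emptyset\ne S\subseteq[d]$ and $q\in\mathbb Q^S$. Fix one with $\pi^1(E)>0$. Let $\gamma$ be the law of $(X_S,Y_S)=((X_i)_{i\in S},(Y_i)_{i\in S})$ given $X\in E$, and let $\mu_i',\nu_i'$ be its marginals. Each $\mu_i'$ is absolutely continuous. Moreover $\gamma$ is a minimizer for these marginals and the norm restricted to $\R^S$. Indeed, a cheaper plan, completed by independent coordinates outside $S$ that do not move, could replace $\pi$ on $E\times\R^d$.

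A point $t$ belongs to $I_i':=\{u_{\mu'_i}<u_{\nu'_i}\}$ exactly when $t\in U_i(X)$ with positive probability given $X\in E$. All these intervals $U_i(X)$ contain $q_i$, so $I_i'$ is an open interval containing $q_i$. Almost surely $U_i(X)$ misses its endpoints, so $X_i\in U_i(X)\subseteq I_i'$. Thus $(\mu_i',\nu_i')$ is irreducible. Finally, $T_x\subseteq\supp\gamma_{x_S}\times\{x_{[d]\setminus S}\}$ for a.e.\ $x\in E$, so \eqref{goal} for $\gamma$ implies \eqref{goal} on $E$.

\step2 Assume now that the marginals are irreducible. Take $(\phi,\psi,h)$ from Theorem \ref{main2}, and put $I:=\prod_iI_i$ and
\[
G(y):=\sup_x\big(\phi^\oplus(x)+h(x)\cdot(y-x)-c(x,y)\big)\le-\psi^\oplus(y).
\]
Since $G$ is lower semicontinuous, \eqref{eq} shows that for $\pi^1$-a.e.\ $x$,
\begin{equation}\label{contact}
\phi^\oplus(x)+h(x)\cdot(y-x)=c(x,y)+G(y)\in\R\qquad\text{for all }y\in T_x.
\end{equation}
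In the rest of the proof, a \emph{representation} of a point $z$ is a finitely supported probability measure with barycenter $z$. Define
\[
H(x,z):=\inf_{\rho\text{ represents }z}\int\big(c(x,y)+G(y)\big)\,d\rho(y),\qquad\alpha(x):=H(x,x).
\]
Then $H(x,z)\ge\phi^\oplus(x)+h(x)\cdot(z-x)$, so $\phi^\oplus\le\alpha$. Equality holds $\pi^1$-a.e., by \eqref{contact} and $x\in C_x$. The function $H$ is convex in $z$ and $1$-Lipschitz in $x$. It is finite for $z\in I$, because $I\subseteq\conv\{G<\infty\}$ by \eqref{sides}. Hence $H$ is locally bounded, and then locally Lipschitz, on $\R^d\times I$.

Let $Q=\prod_iQ_i\subseteq I$ be a compact box with $\pi^1(Q)>0$. Let $L$ be a Lipschitz constant of $\alpha$ on $Q$ for the $\ell^1$ norm, and set
\[
\Phi(x):=\sum_{i=1}^d\sup_{t\in Q_i}\big(\phi_i(t)-L|x_i-t|\big)
=\sup_{x'\in Q}\big(\phi^\oplus(x')-L|x-x'|_1\big).
\]
Then $\phi^\oplus\le\Phi\le\alpha$ on $Q$. Each summand is a Lipschitz function of one variable, so it is differentiable $\mu_i$-a.e. We exhaust $I$ by such boxes. For $\pi^1$-a.e.\ $x$ we obtain a function $\Phi$ that is differentiable at $x$, lies below $\alpha$ near $x$, and satisfies $\Phi(x)=\phi^\oplus(x)$.

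\step3 Fix such an $x$ at which \eqref{contact} holds and $T_x^\circ\ne\emptyset$. Let $V$ be the span of $T_x-x$ and let $p:=\nabla\Phi(x)-h(x)$. If $x'$ is near $x$ and $\rho'$ is a representation of $x'$ on $T_x$, then \eqref{contact} gives
\[
\Phi(x')\le\alpha(x')\le\Phi(x)+h(x)\cdot(x'-x)+\int\big(c(x',y)-c(x,y)\big)\,d\rho'(y).
\]
Let $\rho$ represent $x$ on $T_x$. By \eqref{ri}, for small $u\in V$ there is a representation $\sigma$ of $x+u$ on $T_x$. Take $x'=x+tu$ and $\rho'=(1-t)\rho+t\sigma$, and let $t\downarrow0$. By homogeneity in $u$ we get
\begin{equation}\label{foc}
p\cdot u\le\int\partial_uc(x,y)\,d\rho(y)\qquad\forall u\in V,
\end{equation}
where $\partial_u$ is the one-sided directional derivative in $x$. If $c(x,y)=-\|x-y\|$ and $x\in T_x$, then $\rho=\delta_x$ gives $\pm p\cdot u\le-\|u\|$, which is impossible for $u\neq0$. This is the second half of \eqref{goal}.

Let $N$ be the gradient of the norm. If $\rho$ is carried by $T_x^\circ$, both sides of \eqref{foc} are linear in $u$, so they are equal. Hence $\int N(x-y)\cdot u\,d\rho(y)$ is the same for all representations $\rho$ of $x$ on $T_x^\circ$. Note that any point of $\ri C_x$ has a representation on $T_x^\circ$ that charges any prescribed point of $T_x^\circ$.

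Now let $y\in T_x^\circ$, and let $y=\sum_j\lambda_jy_j$ be a convex combination with $y_j\in T_x^\circ$ and $\lambda_j>0$. Choose a representation $\rho$ of $x$ on $T_x^\circ$ that charges $y$, and split that atom among the $y_j$. With $u=x-y$ we obtain
\[
\|u\|=N(u)\cdot u=\sum_j\lambda_j\,N(x-y_j)\cdot u.
\]
By strict convexity, $N(z)\cdot u\le\|u\|$, with equality only if $z$ is a positive multiple of $u$. So every $y_j$ lies on the open ray $R$ from $x$ through $y$.

Suppose $y\notin\Ext C_x$. Then the combination can be chosen with some $y_j\ne y$, and so with some $y_j$ beyond $y$ on $R$. Since $x\in\ri C_x$, this gives $y\in\ri C_x$. But then every point of $T_x^\circ$ occurs in some combination for $y$, so $T_x^\circ\subseteq R$. This contradicts \eqref{ri}, and \eqref{goal} is proved.

\step4 Return to general marginals, and let $c(x,y)=\|x-y\|$. Let $\eta$ be the restriction of $\pi$ to $\{x\ne y\}$, and suppose that $\eta^1\wedge\eta^2$ has mass $m>0$. Draw $Z$ from $(\eta^1\wedge\eta^2)/m$. Given $Z$, draw independently $Y$ from $\eta_Z$ and $X$ from the disintegration of $\eta$ with respect to $\eta^2$ at $Z$. Then $m\Law(X,Z)\le\pi$, $m\Law(Z,Y)\le\pi$ and $\E[Y|X,Z]=Z$. Therefore
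\[
\pi+\tfrac m2\big(\Law(X,Y)+\Law(Z,Z)-\Law(X,Z)-\Law(Z,Y)\big)\in\VMT(\vec\mu,\vec\nu).
\]
Optimality of $\pi$ forces $\|X-Y\|=\|X-Z\|+\|Z-Y\|$ a.s. Since $X\ne Z\ne Y$, strict convexity makes $Y-Z$ a positive multiple of $Z-X$. This contradicts $\E[Y|X,Z]=Z$.

Thus $\eta^1\wedge\eta^2=0$. The diagonal part of $\pi$ is then $D_\#(\pi^1\wedge\pi^2)$, that is, $\tilde\pi=\eta$. So $\supp\tilde\pi_x$ is the closure of $T_x^\circ$. By \eqref{goal} the set $T_x^\circ$ avoids $\ri C_x$, which contains $x$. Hence $T_x^\circ$ is closed, and (2) follows.
\end{proof}

\section{Construction of a dual optimizer -- Theorem \ref{main2}}\label{s3}

We use the theorem of Koml\'os \cite{K}: a sequence that is bounded in $L^1$ of a finite measure has a subsequence whose Ces\`aro means converge almost everywhere to a finite limit. The required bound comes from the following inequality on the line, proved in the appendix.

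\begin{proposition}\label{est}
For each irreducible pair $(\mu,\nu)$ there is a Borel function $\omega:\R\to[0,1]$, positive $(\mu+\nu)$-a.e., with the following property. If $f\in L^1(\mu)$, $g\in L^1(\nu)$ and $f\le\chi\le g$ for some convex $\chi:\R\to\R$, then there is an affine function $\ell$ such that
\[
\int|f-\ell|\,\omega\,d\mu+\int|g-\ell|\,\omega\,d\nu\le2\big(\nu(g)-\mu(f)\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main2}]
Subtracting $v^\oplus(x)+w^\oplus(y)$ from the cost, we may assume that $c\le0$. By \eqref{duality}, choose $(f_n,-g_n,h_n)\in\Psi$ with $\sum_i(\mu_i(f_{i,n})-\nu_i(g_{i,n}))\ge P(c)-2^{-n}$. Consider the errors
\[
s_n(x,y):=c(x,y)-f_n^\oplus(x)+g_n^\oplus(y)-h_n(x)\cdot(y-x).
\]
They are nonnegative, and $\int s_n\,d\pi\le2^{-n}$ for every minimizer $\pi$. Hence $\sum_ns_n<\infty$ holds $\pi$-a.s., and
\begin{equation}\label{slack}
s_n\ge0\ \text{ everywhere},\qquad s_n\to0\ \ \pi\text{-a.s.\ for every minimizer }\pi.
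\end{equation}

\step1 We separate the coordinates. Fix $n$ and omit it from the notation. Let $\chi_i\le g_i$ be the supremum of the affine minorants of $g_i$. Since $c\le0$, we have $f^\oplus(x)\le g^\oplus(y)-h(x)\cdot(y-x)$. Minimizing over each $y_i$ separately gives
\begin{equation}\label{split}
\sum_{i=1}^df_i(x_i)\le\sum_{i=1}^d\inf_{t\in\R}\big(g_i(t)-h_i(x)(t-x_i)\big)\le\sum_{i=1}^d\chi_i(x_i)\qquad\forall x\in\R^d.
\end{equation}
For the second inequality, note that each infimum is finite by the first, and is the value at $x_i$ of an affine minorant of $g_i$ with slope $h_i(x)$. In particular $\chi_i$ is a real-valued convex function. By \eqref{split}, the numbers $\sup(f_i-\chi_i)$ are finite and have a nonpositive sum. After adding to the $f_i$ constants with sum zero, we therefore have
\[
f_i\le\chi_i\le g_i\qquad\forall i\in[d].
\]

\step2 We make the static parts converge. Apply Proposition \ref{est} for each $i$ and $n$, with the weight $\omega_i$ of $(\mu_i,\nu_i)$. Subtract the resulting affine function from $f_{i,n}$ and $g_{i,n}$, and subtract its slope from $h_{i,n}$. Neither this nor the change of constants affects $s_n$, and now
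\[
\sum_{i=1}^d\Big(\int|f_{i,n}|\,\omega_i\,d\mu_i+\int|g_{i,n}|\,\omega_i\,d\nu_i\Big)\le2\big(1-P(c)\big)\qquad\forall n.
\]
Apply Koml\'os' theorem on the disjoint union of $2d$ lines carrying the measures $\omega_i\mu_i$ and $\omega_i\nu_i$. Replace $(f_n,g_n,h_n)$ by the Ces\`aro means of the resulting subsequence. The errors undergo the same operation, so \eqref{slack} persists. We obtain Borel sets $A_i\subseteq I_i$ and $B_i\subseteq\R$ with $\mu_i(A_i)=\nu_i(B_i)=1$, and finite limits
\[
\phi_i:=\lim_nf_{i,n}\ \text{ on }A_i,\qquad\psi_i:=-\lim_ng_{i,n}\ \text{ on }B_i.
\]
Set $\phi_i:=-\infty$ off $A_i$ and $\psi_i:=-\infty$ off $B_i$. Let $A:=\prod_iA_i$ and $B:=\prod_iB_i$.

\step3 We choose the trading strategy. Let $x\in A$. By \eqref{sides}, each $B_i$ has points on both sides of $x_i$, so $x$ is interior to a box with vertices in $B$. At each vertex $y$,
\[
h_n(x)\cdot(y-x)\le c(x,y)-f_n^\oplus(x)+g_n^\oplus(y),
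\]
and the right side converges. Hence the sequence $(h_n(x))_n$ is bounded. Let $h(x)$ be its lexicographically smallest cluster point, and set $h:=0$ off $A$. The function $h$ is Borel, since on $A$ its coordinates are given recursively by
\[
h_j=\lim_{k\to\infty}\liminf_{n\to\infty}\Big(h_{j,n}+k\sum_{i<j}|h_{i,n}-h_i|\Big).
\]
For every $(x,y)\in A\times B$, the number
\[
c(x,y)-\phi^\oplus(x)-\psi^\oplus(y)-h(x)\cdot(y-x)
\]
is a cluster point of $(s_n(x,y))_n$. It is therefore nonnegative, and it vanishes if $s_n(x,y)\to0$. Off $A\times B$, the left side of \eqref{ineq} is $-\infty$, so \eqref{ineq} holds everywhere. Every minimizer is concentrated on $A\times B$, so \eqref{slack} gives \eqref{eq}.
\end{proof}

\appendix
\section{The inequality on the line}

\begin{proof}[Proof of Proposition \ref{est}]
Let $r$ be as in \eqref{r} and fix $a\in I$. Put $\omega(a):=1$ and, for $y\ne a$,
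\[
\omega(y):=\min\Big\{1,\ \inf_t\frac{r(t)}{|y-t|}\Big\},
\]
where $t$ runs over $[a,y)$ if $y>a$ and over $(y,a]$ if $y<a$. Since $r$ is continuous, rational $t$ suffice, so $\omega$ is Borel.

\step1 We check positivity. As $r$ is continuous and positive on $I$, we have $\omega>0$ on $I$. Suppose $b:=\sup I<\infty$. Then $\mu([b,\infty))=0$ and $r(b)=0$, so $\nu((b,\infty))=0$ by \eqref{r}. If $\nu(\{b\})>0$, then also $\omega(b)>0$, because \eqref{r} gives
\[
\frac{r(t)}{b-t}\ge\nu(\{b\})-\mu((t,b))\longrightarrow\nu(\{b\})\qquad\text{as }t\uparrow b.
\]
The left endpoint is symmetric. Thus $\omega>0$ holds $(\mu+\nu)$-a.e.

\step2 Let $\ell$ be a supporting line of $\chi$ at $a$, and subtract it from $f$, $\chi$ and $g$. This leaves $\nu(g)-\mu(f)$ unchanged. Now $\chi\ge0=\chi(a)$ and $\mu(\chi)\le\nu(\chi)\le\nu(g)<\infty$. We can write
\[
\chi(z)=\int_{[a,\infty)}(z-t)^+\,dm_+(t)+\int_{(-\infty,a]}(t-z)^+\,dm_-(t),
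\]
where the nonnegative measures $m_+$ and $m_-$ are the second derivatives of the convex functions $\chi1_{[a,\infty)}$ and $\chi1_{(-\infty,a]}$. By the definition of $\omega$ and by \eqref{r}, each integrand $k$, as a function of $z$, satisfies $\omega k\le r(t)=\nu(k)-\mu(k)$ on $\R$. Integrating in $t$ and using Tonelli's theorem, we get
\[
\omega\chi\le\Delta:=\nu(\chi)-\mu(\chi)\qquad\text{on }\R.
\]
Since $|f|\le(\chi-f)+\chi$ and $|g|=(g-\chi)+\chi$, it follows that
\[
\int|f|\,\omega\,d\mu+\int|g|\,\omega\,d\nu\le\mu(\chi-f)+\nu(g-\chi)+2\Delta.
\]
The three numbers $\mu(\chi-f)$, $\nu(g-\chi)$ and $\Delta$ are nonnegative and add up to $\nu(g)-\mu(f)$. This proves the inequality.
\end{proof}

\end{document}
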